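\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Cohomology of spaces of rational maps]{Cohomology of the spaces of rational maps to flag varieties: the type $A$ case}
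\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all degrees $\beta$ for which the space $X_\beta$ of based holomorphic maps from $\bP^1$ to the variety of complete flags in $\bC^{n+1}$ has the rational cohomology ring of $U(n)$. They are the lattice points of $2^{n-1}$ explicit open cones, and for each of them the inclusion of $X_\beta$ in the double loop space is a rational homology equivalence. Two of the cones consist of the strictly monotonic degrees, so this proves a conjecture of Bryan, Elek, Manners, Salafatinos and Vakil. We also answer their question on rational homotopy types: $X_\beta$ has that of $U(n)$ exactly when $\beta$ is a primitive vector in one of these cones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be the variety of complete flags in $\bC^{n+1}$, $n\geq1$. The holomorphic maps $\bP^1\to F$ of degree $\beta=(d_1,\dots,d_n)$ that send $\infty$ to the standard flag form a smooth variety $X_\beta$ of dimension $2\sum d_i$. In gauge theory it is the moduli space of framed $SU(n+1)$-monopoles with maximal symmetry breaking \cite{Don,Hur}. In representation theory it is the open zastava space, and the Coulomb branch of a quiver of type $A_n$ \cite{BFN}. For $n=1$ it is the space $\Rat_d$ of based rational functions of degree $d$, which is also the universal centralizer of $GL_d$.

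It is natural to compare $X_\beta$ with the component $\Omega_\beta$ of the double loop space $\Omega^2F$ that contains it. By the work of Segal \cite{Seg} and its extensions by Guest, Kirwan, Mann--Milgram and Boyer--Hurtubise--Mann--Milgram \cite{Gue,Kir,MM,BHMM}, the inclusion $\iota\colon X_\beta\to\Omega_\beta$ is a homology equivalence in a range of degrees that grows with $\min d_i$. The target is homotopy equivalent to $\Omega^2SU(n+1)$, so it has the rational homotopy type of $U(n)$. In particular its rational cohomology is finite dimensional, and one may hope that a single $X_\beta$ realizes it exactly. For $n=1$ this happens for every $d\geq 1$ \cite{CCMM}.

The stability theorems cannot decide the matter, since they say nothing above the stable range. Nor is it enough to take the degrees large: we will see that $X_{(d,d)}$ never has the cohomology ring of $U(2)$. The evidence comes instead from counting points. Call $\beta$ \emph{strictly monotonic} if $0<d_1<\dots<d_n$ or $d_1>\dots>d_n>0$; duality exchanges the two cases. For such $\beta$, Bryan, Elek, Manners, Salafatinos and Vakil \cite{BEMSV} computed the motivic class of $X_\beta$ and obtained
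\[
|X_\beta(\bF_q)|=q^{2(d_1+\dots+d_n)-n^2}\,|GL_n(\bF_q)|.
\]
For the smallest such class, $X_\beta\cong GL_n\times\bA^n$ by Bryan--Elek \cite{BE}. The authors of \cite{BEMSV} conjectured that $\iota$ induces an isomorphism of rational cohomology rings for every strictly monotonic $\beta$. They also asked how the rational homotopy type of $X_\beta$ compares with that of $U(n)$, and observed that the two can differ even for strictly monotonic $\beta$.

In this paper we prove the conjecture, and we decide for every $\beta$ whether $X_\beta$ has the rational cohomology ring, or the rational homotopy type, of $U(n)$. Put $d_0=d_{n+1}=0$. Starting from the pair $(i,j)=(0,n+1)$, allow the moves
\begin{equation}\label{eq:moves}
(i,j)\to(i+1,j)\ \text{ if }d_{i+1}>d_i+d_j,\qquad (i,j)\to(i,j-1)\ \text{ if }d_{j-1}>d_i+d_j .
\end{equation}
We call $\beta$ \emph{admissible} if $n$ successive moves can be made. Strictly monotonic classes are admissible, by using moves of one kind only. For $n=2$, admissible means that $d_1,d_2$ are positive and distinct. For $n=3$ there are, besides the strictly monotonic classes, those with $d_1,d_3$ positive and distinct and $d_2>d_1+d_3$. In general one gets $2^{n-1}$ open cones.

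\begin{thm}\label{thm:main}
For $\beta\in\bZ_{\geq0}^n$ the following are equivalent.
\begin{itemize}
\item[(i)] $\beta$ is admissible.
\item[(ii)] $\iota\colon X_\beta\to\Omega_\beta$ induces an isomorphism on rational cohomology.
\item[(iii)] $H^*(X_\beta,\bQ)\cong H^*(U(n),\bQ)$ as graded rings.
\end{itemize}
In particular, the conjecture of \cite{BEMSV} holds.
\end{thm}

The spaces $X_\beta$ need not be nilpotent. By a \emph{rational homotopy equivalence} we mean a map of path connected spaces that is an isomorphism on $\pi_1$ and on $\pi_k\otimes\bQ$ for all $k\geq2$. Two spaces have the same rational homotopy type if a zigzag of such maps joins them.

\begin{thm}\label{thm:homotopy}
The space $X_\beta$ has the rational homotopy type of $U(n)$ if and only if $\beta$ is admissible and $\gcd(d_1,\dots,d_n)=1$. In that case $\iota$ is a rational homotopy equivalence.
\end{thm}

For $n=1$ the second theorem follows from the computation of Segal--Selby \cite{SS}. We also obtain the equivalence of (i) and (ii) for all partial flag varieties of $\bC^{n+1}$, and an analogue of the conjecture for symplectic flags (Corollaries \ref{cor:partial} and \ref{cor:sp}).

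Our strategy for (i)$\Rightarrow$(ii) resembles, in one step, X.~Jin's proof \cite{Jin} that the universal centralizer of an adjoint group is rationally acyclic, a result which was also first suggested by a point count. Jin assembles the complement of the Kostant section from pieces attached to the Levi subgroups, indexed by the faces of a simplex. Rationally each piece is very simple, so the colimit over the simplex can be evaluated, and an intersection number finishes the argument. We run an argument of this kind in families, on a tower of spaces of nowhere vanishing sections that extends the tower used in \cite{BEMSV}. The stages of the tower are not fiber bundles, because the splitting type of a vector bundle on $\bP^1$ jumps. However, the sections that do have zeros are assembled from pieces attached to the Levi subgroups of the groups $GL_k$, and for $k\geq2$ the contribution of the simplex vanishes regardless of the jumping. What remains is a single Thom class. Resolving a discriminant by a poset of divisors goes back to Vassiliev \cite{Vas}; see also Das--Tosteson \cite{DT}. The cohomology of an untwisted fiber is known from \cite{CCMM,FW}.

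The implication (iii)$\Rightarrow$(i) needs different tools. We show that (iii) determines the equivariant cohomology of $X_\beta$ for a torus that includes the rotation of $\bP^1$. The fixed loci are open Richardson varieties, and localization forces $n!$ of them to be nonempty and as small as possible. This yields the inequalities \eqref{eq:moves}.

We leave the following problem open.

\begin{question}
For a simple group $G$ not of type $A$, in which degrees is the inclusion of the space of based rational maps to $G/B$ in $\Omega^2(G/B)$ a rational homology equivalence?
\end{question}

\section{Preliminaries}

\subsection{Set-up}\label{subsec:setup}
Cohomology has rational coefficients unless stated otherwise, and $[m]=\{1,\dots,m\}$. We use the coordinate $z$ on $\bA^1=\bP^1-\{\infty\}$. We trivialize $\cO(1)$ at $\infty$ so that the sections of $\cO(k)$ with value $1$ at $\infty$ are the monic polynomials of degree $k$.

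For $J\subset[n]$, let $F_J$ be the variety of flags in $\bC^{n+1}$ with dimensions in $J$, based at the standard flag. A based holomorphic map $\bP^1\to F_J$ is a chain of subbundles $S_k\subset\cO^{n+1}$, $k\in J$, which is standard at $\infty$. Its degree is $(d_k)_{k\in J}$, where $d_k=-\deg S_k\geq0$. We put $S_0=0$ and $S_{n+1}=\cO^{n+1}$. Let $X_\beta(J)\subset\Omega_\beta(J)$ be the spaces of based holomorphic and based continuous maps of degree $\beta$; we omit $J$ when $J=[n]$. The based holomorphic maps of a given degree to any flag variety form a smooth variety, since the tangent bundle of the target is globally generated. We call $(d_k)_{k\in J}$ admissible if some sequence of moves \eqref{eq:moves} visits exactly the indices in $J$.

For $J=[n]$ put $b_i=d_i-d_{i-1}$, $i\in[n+1]$. Then $L_i=S_i/S_{i-1}$ has degree $-b_i$, and the vector $b=(b_1,\dots,b_{n+1})$ equals $\sum d_i(\epsilon_i-\epsilon_{i+1})$. The positive roots are $\epsilon_i-\epsilon_j$, $i<j$. We say that $\beta$ \emph{lies on a wall} if $b$ is a nonnegative integer combination of fewer than $n$ positive roots.

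Let $T=\{\operatorname{diag}(t_1,\dots,t_n,1)\}$ and $\hT=T\times\bC^\times$. This torus acts on $X_\beta$ by $((t,s)f)(z)=t\cdot f(sz)$. We write $H^*(B\hT)=\bQ[x_1,\dots,x_n,\hbar]$, where $x_i$ and $\hbar$ correspond to the characters $t_i$ and $s$, and we put $x_{n+1}=0$. We use two forms of the localization theorem (see \cite{AP}), for a torus $K$ acting on a complex variety $X$:
\begin{itemize}
\item[(L1)] $\dim H^*(X^K)\leq\dim H^*(X)$.
\item[(L2)] The support of the finitely generated module $H^*_K(X,\bC)$ in $\operatorname{Lie}K$ lies in the union of the Lie algebras of the stabilizers.
\end{itemize}

Finally, let $\sfE_X(t)=\sum_{k,m}(-1)^k\dim\operatorname{gr}^W_mH^k_c(X)\,t^m$. If $X$ is defined over $\bZ$ and $|X(\bF_q)|=P(q)$ for a polynomial $P$, then $\sfE_X(t)=P(t^2)$ by a theorem of Katz \cite[Appendix]{HRV}.

\subsection{Review of the geometry of $X_\beta$}

\subsubsection{Points over finite fields}
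The following is the global form of the Gindikin--Karpelevich formula.

\begin{prop}\label{prop:count}
We have
\[
|X_\beta(\bF_q)|=q^{d_1+\dots+d_n}\sum_{(a_{ij})}\ \prod_{a_{ij}>0}(q-1)q^{a_{ij}-1},
\]
where the sum is over all expressions $b=\sum_{i<j}a_{ij}(\epsilon_i-\epsilon_j)$ with $a_{ij}\in\bZ_{\geq0}$. Hence $X_\beta\neq\emptyset$ for all $\beta\in\bZ^n_{\geq0}$, and $\sfE_{X_\beta}(t)$ is divisible by $(t-1)^n$ if and only if $\beta$ lies on no wall.
\end{prop}

\begin{proof}
Let $U$ be the group of lower unitriangular matrices. A based map over $\bF_q$ is an element of $U(\bF_q(z))$ that is regular and equal to $1$ at $\infty$. Filter $U$ by normal subgroups with additive quotients and take principal parts. This identifies based maps with finitely supported families of elements of $U(\cO_x)\backslash U(K_x)$, where $x$ runs over the closed points of $\bA^1$, with complete local ring $\cO_x$ and fraction field $K_x$. The degree is the sum of the local degrees. By the Gindikin--Karpelevich formula \cite[\S\S1--2]{BFK}, the generating series at $x$ is
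\[
\prod_{\alpha>0}\frac{1-(q^{\hgt\alpha-1}e^\alpha)^{\deg x}}{1-(q^{\hgt\alpha}e^\alpha)^{\deg x}}.
\]
Since $\prod_x(1-y^{\deg x})=1-qy$, the product over $x$ is $\prod_{\alpha>0}(1-q^{\hgt\alpha}e^\alpha)/(1-q^{\hgt\alpha+1}e^\alpha)$. Expanding it gives the formula. Every term has nonnegative coefficients as a polynomial in $q-1$. So the order of vanishing at $q=1$ is the least possible number of nonzero $a_{ij}$.
\end{proof}

\subsubsection{Fixed points}
Call $b\in\bZ^m$ \emph{generic} if its entries sum to zero, but those of no nonempty proper subset do. Given a generic $b$ and an $m$-cycle $w$, there is a vector $\lambda\in\bZ^m$, unique up to adding a constant, with
\begin{equation}\label{eq:lambda}
\lambda_{w(i)}=\lambda_i+b_i\qquad\text{for all } i .
\end{equation}
Its entries are distinct, and $\lambda+b$ is a rearrangement of $\lambda$. For $m=n+1$ we normalize by $\lambda_{n+1}=0$ and put $K_\lambda=\{(s^\lambda,s)\}\subset\hT$. Let $u$ and $v$ be the permutations of $[n+1]$ whose values are in the same relative order as the entries of $\lambda$ and of $\lambda+b$, respectively.

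Recall that the open Richardson variety $R_{u,v}=(B^-uB\cap BvB)/B$ is nonempty if and only if $u\leq v$ in the Bruhat order. It is then smooth and irreducible of dimension $\ell(v)-\ell(u)$. Its number of $\bF_q$-points is the Kazhdan--Lusztig $R$-polynomial, which is monic of degree $\ell(v)-\ell(u)$ with constant term $\pm1$ \cite{KL,Ric}.

\begin{prop}\label{prop:fixed}
\begin{itemize}
\item[(i)] If $\beta$ lies on no wall, then $T$ acts freely on $X_\beta$.
\item[(ii)] Let $b$ be generic and let $w$ be an $(n+1)$-cycle. Then $X_\beta^{K_\lambda}\cong R_{u,v}$. If this variety is nonempty, it is $T$-equivariantly isomorphic to $T\times R'$ for some smooth irreducible $R'$. If moreover $\ell(v)-\ell(u)>n$, then $\dim H^*(X_\beta^{K_\lambda})\geq2^{n+1}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose that $t\neq1$ fixes $f$. The eigenspaces of $t$ partition $[n+1]$ into at least two blocks $I$, and $f$ takes values in the product of the flag varieties of the spaces $\bC^I$. The degree of a map to one factor is a nonnegative combination of $|I|-1$ positive roots. So $\beta$ lies on a wall.

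(ii) The maps fixed by $K_\lambda$ are those of the form $f(z)=z^{-\lambda}y$ with $y\in F$. The entries of $\lambda$ are distinct, so $f(0)$ is the coordinate flag $(e_{w'(1)},e_{w'(2)},\dots)$ for some permutation $w'$. The Pl\"ucker vector of $S_i$ is $\sum_Ip_I(y)z^{-\lambda_I}e_I$, where $\lambda_I=\sum_{k\in I}\lambda_k$. If $f$ is based, its extreme terms are those with $I=[i]$ and $I=w'[i]$, so $f$ has degree $(\lambda_{w'[i]}-\lambda_{[i]})_i$. This equals $\beta$ if and only if $w'=w$. Reorder the basis so that $\lambda$ increases. The conditions on $f(\infty)$ and $f(0)$ then read $y\in B^-uB/B$ and $y\in BvB/B$.

The functions $p_{w[i]}/p_{[i]}$, $i\in[n]$, are invertible on the fixed locus, and have $T$-weights $\sum_{k\leq i}(\epsilon_{w(k)}-\epsilon_k)$. Since $w$ is an $(n+1)$-cycle, the roots $\epsilon_{w(k)}-\epsilon_k$, $k\in[n]$, are the edges of a path through all of $[n+1]$. So these weights form a basis of the character lattice of $T$. We get an equivariant map to $T$, and we let $R'$ be its fiber. Now $\sfE_{R'}=\sfE_{R_{u,v}}/(t^2-1)^n$ has degree $2(\ell(v)-\ell(u)-n)$ and nonzero constant term. If the degree is positive, then $\dim H^*(R')=\dim H^*_c(R')\geq2$.
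\end{proof}

\subsubsection{The induction pattern}\label{subsubsec:pattern}
Let $M$ be a flag variety of any type, with base point $o$. Let $V$ be an algebraic vector bundle of rank $r\geq2$ on $M$. We base the bundle of lines $\bP(V)$ at the line spanned by a vector $v_0\in V_o$. Fix a class $\gamma\in\pi_2(M)$ and an integer $e$. Let $Y\subset Y^\tp$ be the spaces of based holomorphic and based continuous maps $\bP^1\to M$ in the class $\gamma$. Let $N\subset N'$ be the corresponding spaces of maps to $\bP(V)$ that lie over $\gamma$ and pull the tautological line bundle back to a bundle of degree $-e$. We will impose the condition
\begin{equation}\label{eq:pos}
\text{for all $f\in Y$, the bundle $E_f=f^*V\otimes\cO(e)$ is a sum of line bundles of degree $\geq1$.}
\end{equation}

\begin{lemma}\label{lem:move}
Let $i<j$ be consecutive elements of $J\cup\{0,n+1\}$ with $j-i\geq2$. Let $k\in\{i+1,j-1\}$, and suppose that $d_k>d_i+d_j$. Then $X_\beta(J\cup\{k\})\to X_{\beta|_J}(J)$ is a map $N\to Y$ as above, with $r=j-i$, and \eqref{eq:pos} holds.
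\end{lemma}

\begin{proof}
Let $k=i+1$. Take for $V$ the tautological subquotient, so that $f^*V=S_j/S_i$ and $e=d_k-d_i$. The summands of $S_j\subset\cO^{n+1}$ have degrees $\leq0$ that add up to $-d_j$, so each has degree $\geq-d_j$. Thus $S_j(d_j)$ and its quotient $(f^*V)(d_j)$ are globally generated. The summands of $E_f$ therefore have degree $\geq e-d_j\geq1$. For $k=j-1$ take the dual bundle and $e=d_k-d_j$. Then $f^*V$ is a quotient of $(\cO^{n+1}/S_i)^*$, a subbundle of a trivial bundle with degree $-d_i$, and the same argument applies.
\end{proof}

Assume \eqref{eq:pos}. For $k\geq0$ consider the variety
\[
\Sigma_k=\{(f,\sigma): f\in Y,\ \sigma\in H^0(E_f(-k)),\ \sigma(\infty)=v_0\},\qquad \Sigma=\Sigma_0 .
\]
Since $H^1(E_f(-2))=0$, both $\Sigma$ and $\Sigma_1$ are affine bundles over $Y$. For $k\geq2$ the fibers of $\Sigma_k$ can jump, and $\Sigma_k$ is empty for large $k$. Let $Z\subset\Sigma$ be the closed set of sections that have a zero. Then $N=\Sigma-Z$.

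A section $\sigma\in\Sigma$ has a zero divisor $\dv\sigma$, which is supported in $\bA^1$. For a finite nonempty set $I$ of positive integers, let $Z_I$ parametrize the points $(f,\sigma)\in \Sigma$ together with an increasing chain of effective divisors $D_i\leq\dv\sigma$, $i\in I$, with $\deg D_i=i$. The projection $\pi_I\colon Z_I\to Z$ is finite. Put $k=\max I$. The set $I-\{k\}$ lies in the set $\Pi_k=[k-1]$ of simple roots of $GL_k$. Let $W_I$ be the Weyl group of the standard Levi subgroup whose simple roots are the remaining ones. Dividing $\sigma$ by the monic polynomial of $D_k$ gives
\begin{equation}\label{eq:levi}
Z_I\cong(\bA^k/W_I)\times\Sigma_k .
\end{equation}
If $I\subset I'$ have the same maximum, then $Z_{I'}\to Z_I$ is induced by the quotient map $\bA^k/W_{I'}\to\bA^k/W_I$. We write $Z_1=Z_{\{1\}}=\bA^1\times\Sigma_1$.

\section{Proof of the main results and some direct consequences}

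We first prove that admissible classes have the expected cohomology, and then the converse. After that we prove Theorem \ref{thm:homotopy} and deduce the corollaries.

\subsection{The colimit over the simplex}
We keep the notation of \S\ref{subsubsec:pattern} and assume \eqref{eq:pos}.

\begin{lemma}\label{lem:simplex}
The map $Z_1\to Z$ induces an isomorphism on $H^*_c$, and hence on Borel--Moore homology.
\end{lemma}

\begin{proof}
Consider the bounded complex of sheaves on $Z$ with terms $\cC^m=\bigoplus_{|I|=m+1}\pi_{I*}\bQ$. Its differential is the alternating sum of the pullbacks along the maps that forget one divisor. The stalk of $\cC$ at $\sigma$ is the cochain complex of the order complex of the poset $\{D:0<D\leq\dv\sigma\}$. This poset has a largest element, so $\bQ_Z\to\cC$ is a quasi-isomorphism.

The terms with $\max I\geq k$ form a subcomplex. Let $\cC_k$ be the subquotient with $\max I=k$. Then $\cC_1=\pi_{\{1\}*}\bQ$, so it suffices to prove that $H^*_c(Z,\cC_k)=0$ for $k\geq2$. The terms of $\cC_k$ are indexed by the faces, including the empty one, of the simplex with vertex set $\Pi_k\neq\emptyset$. The group $W_I$ acts trivially on $H^*_c(\bA^k)$. By \eqref{eq:levi}, pullback therefore identifies every $H^*_c(Z_I)$ with $H^*_c(\bA^k\times\Sigma_k)$, compatibly with all the maps between them. So the first page of the spectral sequence for $H^*_c(Z,\cC_k)$ is the augmented cochain complex of a simplex, tensored with a fixed graded vector space. It is exact.
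\end{proof}

\begin{prop}\label{prop:step}
If \eqref{eq:pos} holds and $Y\to Y^\tp$ is a rational homology equivalence, then so is $N\to N'$.
\end{prop}

\begin{proof}
Let $\Sigma^\tp$ be the space of pairs $(f,\sigma)$, where $f\in Y^\tp$ and $\sigma$ is a continuous section of $f^*V\otimes\cO(e)$ with $\sigma(\infty)=v_0$. Let $N^\tp\subset\Sigma^\tp$ be the subspace where $\sigma$ has no zero. Both are Serre fibrations over $Y^\tp$. The fiber of $\Sigma^\tp$ is contractible, and the fiber of $N^\tp$ is homotopy equivalent to $\Omega^2S^{2r-1}$. The map $N^\tp\to N'$, which takes the line spanned by $\sigma$, is a fibration with contractible fiber $\Omega^2\bC^\times$. So we may replace $N'$ by $N^\tp$.

Pull back the Thom class of $V\boxtimes\cO(e)$ along the universal section on $\Sigma^\tp\times\bP^1$, and integrate over $\bP^1$. This gives a class
\[
\tau\in H^{2r-2}(\Sigma^\tp,N^\tp;\bZ).
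\]
We claim that multiplication by $\tau$ is an isomorphism
\begin{equation}\label{eq:thom}
H^*(Y)\longrightarrow H^{*+2r-2}(\Sigma,N).
\end{equation}
On $\Sigma\times\bP^1$ the universal section has zero locus $Z_1$. It is transverse to the zero section, because the sections of $E_f$ vanishing at $\infty$ generate $E_f$ over $\bA^1$. Under Poincar\'e--Lefschetz duality on the smooth variety $\Sigma$, the map \eqref{eq:thom} is thus the composite
\[
H^*(Y)\to H^*(Z_1)\cong H^{BM}_{2\dim Z_1-*}(Z_1)\to H^{BM}_{2\dim Z_1-*}(Z).
\]
The first arrow is an isomorphism because $Z_1$ is an affine bundle over $Y$. The last is an isomorphism by Lemma \ref{lem:simplex}. This proves the claim.

The same argument applies with $Y$ replaced by one of its points $f$. So $\tau$ is rationally nonzero on the fiber of $(\Sigma,N)$ over $f$, and a fortiori on the fiber of $(\Sigma^\tp,N^\tp)$. As $\Omega^2S^{2r-1}$ has the rational cohomology of $S^{2r-3}$, the cohomology of this last pair is one dimensional. Since $Y^\tp$ is connected, the Leray--Hirsch theorem shows that multiplication by $\tau$ is an isomorphism $H^*(Y^\tp)\to H^{*+2r-2}(\Sigma^\tp,N^\tp)$.

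By the hypothesis on $Y$, both $H^*(\Sigma^\tp,N^\tp)\to H^*(\Sigma,N)$ and $H^*(\Sigma^\tp)\to H^*(\Sigma)$ are now isomorphisms. The five lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Start from the point $F_\emptyset$, and apply Lemma \ref{lem:move} and Proposition \ref{prop:step} once for each move. This gives (ii). The space $\Omega_\beta\simeq\Omega^2SU(n+1)$ is an $H$-space whose rational homotopy groups have rank one in the degrees $1,3,\dots,2n-1$ and vanish otherwise. So (ii) implies (iii).
\end{proof}

\subsection{The converse}
For $k\in[n]$ define
\[
g_k=\sum_{i=1}^{n+1}b_ix_i^k,\qquad \tilde g_k=\frac1{(k+1)\hbar}\sum_{i=1}^{n+1}\big((x_i+b_i\hbar)^{k+1}-x_i^{k+1}\big).
\]
These are polynomials, and $\tilde g_k\equiv g_k$ modulo $\hbar$.

\begin{prop}\label{prop:equiv}
Suppose that $H^*(X_\beta)\cong H^*(U(n))$ as graded rings. Then $T$ acts freely on $X_\beta$, the vector $b$ is generic, $g_1,\dots,g_n$ is a regular sequence, and
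\[
H^*_T(X_\beta)=\bQ[x]/(g_1,\dots,g_n),\qquad H^*_{\hT}(X_\beta)=\bQ[x,\hbar]/(\tilde g_1,\dots,\tilde g_n).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the action is free.} By assumption $H^*(X_\beta)$ is an exterior algebra on classes $\xi_k$ of degree $2k-1$, $k\in[n]$. Deligne's splitting of the weight filtration respects cup products. So over $\bC$ we may choose generators that are homogeneous of some weights $m_k$. By Poincar\'e duality, $\sfE_{X_\beta}(t)$ is a power of $t$ times $\prod_k(1-t^{-m_k})$, and hence is divisible by $(t-1)^n$. By Proposition \ref{prop:count}, $\beta$ lies on no wall. By Proposition \ref{prop:fixed}(i) the action of $T$ is free, and by (L2) $H^*_T(X_\beta)$ is finite dimensional.

\emph{Step 2: a complete intersection.} This step is a standard argument of Halperin \cite{Hal}. The minimal model of $X_\beta$ is $(\Lambda(\xi),0)$, and $BT$ is simply connected. So $H^*_T(X_\beta)$ is the cohomology of a relative Sullivan algebra $(\bQ[x]\otimes\Lambda(\xi),\partial)$ with $\partial x_i=0$ \cite[\S15]{FHT}. Let $f_k$ be the component of $\partial\xi_k$ in $\bQ[x]$; it is a form of degree $k$. Killing the $\xi_k$ defines a map of differential algebras to $\bQ[x]/(f_1,\dots,f_n)$, and this map is surjective on cohomology. So the target is finite dimensional, and $f_1,\dots,f_n$ is a regular sequence. The differential $\partial$ is the sum of the Koszul differential of the $f_k$ and of terms that increase the number of $\xi$'s. In the resulting spectral sequence the first page is the Koszul homology, which is concentrated in Koszul degree zero. Hence
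\[
H^*_T(X_\beta)=\bQ[x]/(f_1,\dots,f_n).
\]
This lies in even degrees. So $H^*_{\hT}(X_\beta)$ is free over $\bQ[\hbar]$, with quotient $H^*_T(X_\beta)$ modulo $\hbar$, and it is generated by the $x_i$ and $\hbar$.

\emph{Step 3: some relations.} The equivariant line bundles $L_i$ on $X_\beta\times\bP^1$ are the graded pieces of a filtration of the trivial bundle. Therefore $\sum_ic_1(L_i)^{k+1}=\sum_ix_i^{k+1}$. The restriction of $c_1(L_i)$ to $X_\beta\times\{\infty\}$ is $x_i$. The rotation acts on the factor $\bP^1$ by $z\mapsto s^{-1}z$, so $[0]-[\infty]=-\hbar$. As $\deg L_i=-b_i$, the restriction of $c_1(L_i)$ to $X_\beta\times\{0\}$ is $x_i+b_i\hbar$. We obtain $\hbar\,\tilde g_k=0$. By freeness, $\tilde g_k=0$ in $H^*_{\hT}(X_\beta)$. In particular $g_k\in(f_1,\dots,f_n)$.

\emph{Step 4: $g_k\notin(g_1,\dots,g_{k-1})$ for all $k\in[n]$.} The partial sums of $b$ are nonnegative. So $b=\sum a_{ij}(\epsilon_i-\epsilon_j)$ with $a_{ij}\in\bZ_{\geq0}$, where only pairs with $i<j$ and $b_i>0>b_j$ occur. Choose such an expression with the fewest nonzero terms, and regard these terms as the weighted edges of a bipartite graph on $[n+1]$. The graph has no cycle, since we could remove an edge by alternately adding and subtracting weight along it. It has at least $n$ edges, since $\beta$ lies on no wall. So it is a spanning tree, and the weights at the vertex $i$ add up to $|b_i|$.

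We now use a consequence of Riemann's existence theorem, due to Zannier \cite{Zan} and stated in terms of trees in \cite[\S2]{PZ}. If such a weighted tree with $n+1$ vertices exists, then there are distinct $\zeta_1,\dots,\zeta_{n+1}\in\bC$ for which the polynomials
\[
P=\prod_{b_i>0}(z-\zeta_i)^{b_i},\qquad Q=\prod_{b_i<0}(z-\zeta_i)^{-b_i}
\]
satisfy $\deg(P-Q)=\deg P-n$. Translate so that $\zeta_{n+1}=0$. Expanding $\log(P/Q)$ at $\infty$ gives
\[
g_1(\zeta)=\dots=g_{n-1}(\zeta)=0,\qquad g_n(\zeta)\neq0 .
\]
This settles the case $k=n$. For $k<n$, a relation $g_k=\sum_{j<k}h_jg_j$ would give $dg_k=\sum_{j<k}h_j\,dg_j$ at $\zeta$. But the covectors $dg_j=j\sum_{i\leq n}b_i\zeta_i^{j-1}dx_i$, $j\in[n]$, are independent, by the Vandermonde determinant.

\emph{Step 5: conclusion.} Suppose that $(g_1,\dots,g_{k-1})=(f_1,\dots,f_{k-1})$. By Step 3 and a comparison of degrees, $g_k$ is congruent to a scalar multiple of $f_k$ modulo this ideal. The scalar is nonzero by Step 4. By induction $(g_1,\dots,g_n)=(f_1,\dots,f_n)$. The surjection $\bQ[x,\hbar]/(\tilde g_1,\dots,\tilde g_n)\to H^*_{\hT}(X_\beta)$ is thus an isomorphism modulo $\hbar$. Its target is free over $\bQ[\hbar]$, so it is an isomorphism. Finally, if $b$ were not generic, then $\sum_{i\in I}b_i=0$ for some nonempty $I\subset[n]$. The indicator vector of $I$ would be a nonzero common zero of the $g_k$, which is impossible.
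\end{proof}

We need one combinatorial lemma. A \emph{raising swap} of a vector exchanges two entries $\lambda_i<\lambda_j$ with $i<j$. It increases the number of inversions. Call a generic $b\in\bZ^m$ \emph{long} if, for some $m$-cycle $w$ and $\lambda$ as in \eqref{eq:lambda}, one can pass from $\lambda$ to $\lambda+b$ by a sequence of at least $m$ raising swaps. A \emph{merge} deletes an entry $b_k$ and adds it to another entry $b_j$, where we require $j>k$ if $b_k>0$, and $j<k$ if $b_k<0$. Merges preserve genericity.

\begin{lemma}\label{lem:long}
\begin{itemize}
\item[(i)] If $b$ is generic and a merge of $b$ is long, then $b$ is long.
\item[(ii)] A generic vector $(a,a',-c',-c)$ with $a,a',c,c'>0$ and $a>c'$ is long.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Index the merged vector $b'$ by $[m]-\{k\}$, and let $w'$ and $\lambda'$ show that it is long. Let $w$ be the cycle obtained from $w'$ by inserting $k$ right after $j$. Then $\lambda$ is $\lambda'$ with the additional entry $\lambda_k=\lambda_j+b_j$. The raising swaps for $b'$ carry $\lambda$ to a vector that agrees with $\lambda+b$, except that it has $\lambda_k+b_k$ in position $j$ and $\lambda_k$ in position $k$. Exchanging these two entries gives $\lambda+b$. By the sign condition in the definition of a merge, this is one more raising swap.

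(ii) For the cycle $1\to3\to2\to4\to1$ we have $\lambda=(0,a-c',a,c)$ and $\lambda+b=(a,c,a-c',0)$. Here $0<a-c'<a$ and $a-c'=c-a'<c$. So the relative orders are $1234$ and $3421$ if $a<c$, and $1243$ and $4321$ if $a>c$. In both cases five raising swaps of adjacent entries lead from the first to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (iii)$\Rightarrow$(i)]
By Proposition \ref{prop:equiv}, $b$ is generic. Let $w$ be any $(n+1)$-cycle, with $\lambda,u,v$ as before. Since $\lambda+b$ is a rearrangement of $\lambda$, all the $\tilde g_k$ vanish at $(\lambda,1)$. So this point is in the support of $H^*_{\hT}(X_\beta,\bC)$, and $X_\beta^{K_\lambda}\neq\emptyset$ by (L2). Also $\dim H^*(X_\beta^{K_\lambda})\leq2^n$ by (L1). Proposition \ref{prop:fixed}(ii) now gives
\begin{equation}\label{eq:tight}
u\leq v,\qquad \ell(v)-\ell(u)=n,\qquad X_\beta^{K_\lambda}\cong T .
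\end{equation}
In particular, $b$ is not long.

Suppose that $b_i<0<b_j$ for some $i<j$. Let $w$ run through the indices of the positive entries, ending with $j$, and then through those of the negative entries, beginning with $i$. The largest entry of $\lambda$ is then in position $i$, and that of $\lambda+b$ is in position $j$. But $u\leq v$ implies $v^{-1}(n+1)\leq u^{-1}(n+1)$, a contradiction. Hence
\[
b=(a_1,\dots,a_p,-c_{p'},\dots,-c_1),\qquad a_i,c_j>0,\quad p+p'=n+1 .
\]
Put $A_i=a_1+\dots+a_i=d_i$ and $C_j=c_1+\dots+c_j=d_{n+1-j}$, so that $A_p=C_{p'}$. We claim that for $i\in[p]$ and $j\in[p']$,
\begin{equation}\label{eq:dagger}
A_i<C_j\ \Longrightarrow\ A_i<c_j,\qquad\qquad C_j<A_i\ \Longrightarrow\ C_j<a_i .
\end{equation}

If the first implication fails, then $c_j<A_i<C_j$ by genericity, so $i<p$ and $j>1$. Merge $a_1,\dots,a_{i-1}$ into $a_i$, and merge $-c_1,\dots,-c_{j-2}$ into $-c_{j-1}$. Merge $a_{i+1},\dots,a_{p-1}$ and $-c_{j+1},\dots,-c_{p'}$ into $a_p$. The result is
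\[
(A_i,\ C_j-A_i,\ -c_j,\ -C_{j-1}).
\]
If the second implication fails, then $a_i<C_j<A_i$, and the mirror image of these merges produces
\[
(A_{i-1},\ a_i,\ -(A_i-C_j),\ -C_j).
\]
Both vectors satisfy the hypothesis of Lemma \ref{lem:long}(ii). So $b$ would be long by Lemma \ref{lem:long}(i). This proves \eqref{eq:dagger}.

It remains to construct the moves. Suppose that we have reached the pair $(i,n+1-j)$, with
\[
i<p,\qquad j<p',\qquad A_i<C_{j+1},\qquad C_j<A_{i+1}.
\]
This holds at the start, where $i=j=0$ and $A_0=C_0=0$. By symmetry assume that $A_{i+1}\leq C_{j+1}$. We have $a_{i+1}>C_j$, trivially if $j=0$ and by \eqref{eq:dagger} otherwise. This says that $d_{i+1}>d_i+d_{n+1-j}$, so we may move to $(i+1,n+1-j)$. If $A_{i+1}=C_{j+1}$, then $(i+1,j+1)=(p,p')$ by genericity, and this was the $n$th move. If not, then $i+1<p$, the four displayed conditions hold for the new pair, and we continue. Thus $\beta$ is admissible.
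\end{proof}

\subsection{The homotopy type}

\begin{prop}\label{prop:pi1}
Let $\beta$ be admissible. Then $\iota$ induces an isomorphism $\pi_1(X_\beta)\cong\pi_1(\Omega_\beta)\cong\bZ$. The image of $\pi_1(T)$ under an orbit map is the subgroup of index $\gcd(d_1,\dots,d_n)$.
\end{prop}

\begin{proof}
The ranks $r$ in the successive steps of the tower are $n+1,n,\dots,2$. In each step $Z$ has codimension $r-1$ in $\Sigma$, so $\pi_1(N)=\pi_1(Y)$ when $r\geq3$. From now on consider the last step. There $N=X_\beta$, the varieties $Y$ and $\Sigma$ are simply connected, and $Z$ is an irreducible hypersurface. So $\pi_1(N)$ is normally generated by the boundary of a small disc $\Delta$ transverse to $Z$ at a general point.

We show that $\pi_1(N)$ is abelian. The map $N\to Y$ is smooth and surjective with connected fibers. By \cite[Lemma 1.5]{Nor}, for such a map of smooth connected varieties and a general fiber $N_f$, the sequence $\pi_1(N_f)\to\pi_1(N)\to\pi_1(Y)$ is exact. Choose a splitting $E_f=\cO(a)\oplus\cO(a')$ in which $v_0=(1,0)$. Then $N_f$ is the space of coprime pairs $(P,Q)$ with $P$ monic of degree $a$ and $\deg Q<a'$. If $a\leq a'$, division by $P$ gives $N_f\cong\Rat_a\times\bA^{a'-a}$. If $a>a'$, division by $Q$ identifies the dense open set where $\deg Q=a'-1$ with $\bC^\times\times\Rat_{a'-1}\times\bA^{a-a'+1}$. Now $\Rat_0$ is a point, and $\pi_1(\Rat_d)=\bZ$ for $d\geq1$ by a result of Jones \cite[\S6]{Seg}. So $\pi_1(N_f)$ is abelian in both cases. Hence $\pi_1(N)$ is cyclic, generated by $\partial\Delta$.

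The nowhere vanishing sections in $\Sigma_1$ form the space $X_{\beta'}$, where $\beta'$ is obtained by lowering by one the degree used in the last move. This is a nonempty open subset of the irreducible variety $\Sigma_1$. So $Z_1\to Z$ is birational, and $\tau$ takes the value $\pm1$ on $\Delta$. Thus $\Delta$ generates $\pi_2(\Sigma^\tp,N^\tp)\cong\pi_1(\Omega^2S^3)=\bZ$. Moreover $\pi_1(\Sigma^\tp)=\pi_3(M)=0$, because $M$ is the quotient of $SU(n+1)$ by a connected subgroup that contains a root subgroup $SU(2)$. So $\partial\Delta$ generates $\pi_1(N^\tp)=\pi_3(F)=\bZ$. This proves the first assertion.

The torus $T$ acts on $\Omega^2F$ by maps that preserve the loop product. For a cocharacter $\nu$, the class in $\pi_3(F)$ of a $\nu$-orbit in $\Omega_\beta$ is therefore additive in $\beta$. Let $\beta$ be the class of the $k$th Schubert line. The cocharacter rotates this line with weight $\pm(\nu_k-\nu_{k+1})$. A rotation of weight one gives the Hopf map in $\pi_3(\bP^1)$, whose image generates $\pi_3(F)$. So in general the class of the orbit is $\sum_k\pm d_k(\nu_k-\nu_{k+1})$, with signs independent of $\nu$. The differences $\nu_k-\nu_{k+1}$ can be any integers, and the second assertion follows.
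\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Put $\delta=\gcd(d_1,\dots,d_n)$. Suppose that $\beta$ is admissible and $\delta=1$. By Proposition \ref{prop:pi1} there is a circle in $T$ whose orbits generate $\pi_1(X_\beta)=\pi_1(\Omega_\beta)$. Its action gives compatible weak equivalences $S^1\times\widetilde X_\beta\to X_\beta$ and $S^1\times\widetilde\Omega_\beta\to\Omega_\beta$, where the tilde denotes the universal cover. By Theorem \ref{thm:main} and the K\"unneth formula, $\widetilde X_\beta\to\widetilde\Omega_\beta$ is a rational homology equivalence. By Serre's theorem it is an isomorphism on rational homotopy groups. So $\iota$ is a rational homotopy equivalence, and $X_\beta$ has the rational homotopy type of $U(n)$.

Conversely, suppose that $X_\beta$ has the rational homotopy type of $U(n)$. A rational homotopy equivalence is a rational homology equivalence on universal covers, and hence on all corresponding covers. In particular $\beta$ is admissible, by Theorem \ref{thm:main}. The connected $\delta$-fold cover $X'\to X_\beta$ has the cohomology of a finite cover of $U(n)$, so $\dim H^*(X')=2^n$.

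Choose an $(n+1)$-cycle and the associated $\lambda$. By \eqref{eq:tight}, $X_\beta^{K_\lambda}$ is a single free $T$-orbit. By Proposition \ref{prop:pi1}, its preimage in $X'$ consists of $\delta$ disjoint copies of $T$. The action of $K_\lambda$ has a fixed point, so it lifts to $X'$, and this preimage is the fixed locus of the lift. Now (L1) gives $\delta\cdot2^n\leq2^n$, so $\delta=1$.
\end{proof}

\subsection{Some direct consequences}
Theorem \ref{thm:main} and Proposition \ref{prop:equiv} give the following.

\begin{cor}\label{cor:quot}
Let $\beta$ be admissible. Then $T$ acts freely on $X_\beta$, and
\[
H^*(X_\beta/T)\cong\bQ[x_1,\dots,x_n]\Big/\Big(\sum_{i=1}^nb_ix_i^k:\ k\in[n]\Big).
\]
This ring is generated by Chern classes, so its Hodge structure is pure. Its Poincar\'e polynomial is $\prod_{k=1}^n(1+t^2+\dots+t^{2k-2})$.
\end{cor}

For $n=1$ the quotient is the product of $\bA^1$ and the universal centralizer of $PGL_d$. So the first case of the corollary is the theorem of \cite{Jin} for these groups.

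\begin{cor}\label{cor:partial}
For any $J\subset[n]$, the inclusion $X_\beta(J)\to\Omega_\beta(J)$ is a rational homology equivalence if and only if $\beta$ is admissible.
\end{cor}

\begin{proof}
If $\beta$ is admissible, apply Lemma \ref{lem:move} and Proposition \ref{prop:step} as before. Conversely, suppose that the inclusion is a rational homology equivalence. Then the $H$-space $\Omega_\beta(J)$ has finite dimensional cohomology, so $\pi_4(F_J)\otimes\bQ=0$. Write $F_J=SU(n+1)/L$. The homotopy sequence shows that $\pi_3(L)$ has rank at most one. So $[n]-J$ is empty or an interval. If it is empty we apply Theorem \ref{thm:main}.

If it is $\{i+1,\dots,j-1\}$, choose $d_{i+1},\dots,d_{j-1}$ successively, larger than all the given degrees and with $d_k>d_{k-1}+d_j$. By Lemma \ref{lem:move} and Proposition \ref{prop:step}, the extended class satisfies Theorem \ref{thm:main}(ii), so it is admissible. The degrees increase strictly along any sequence of moves. Therefore the indices in $J$ are visited first, and $\beta$ is admissible.
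\end{proof}

\begin{cor}\label{cor:sp}
Let $0<d_1$ and $2d_i<d_{i+1}$ for $1\leq i<n$. Then the space of based holomorphic maps $\bP^1\to Sp_{2n}/B$ of degree $(d_1,\dots,d_n)$ includes into its component of the double loop space by a rational homology equivalence. Its rational cohomology is an exterior algebra on generators of degrees $1,5,\dots,4n-3$.
\end{cor}

\begin{proof}
Here $d_i=-\deg S_i$ for the isotropic subbundles $S_i\subset\cO^{2n}$, and $d_0=0$. Given $S_i$ with $0\leq i<n$, the choice of $S_{i+1}$ is that of a line subbundle of $S_i^\perp/S_i$ of degree $-e$, where $e=d_{i+1}-d_i$. The bundle $S_i^\perp\subset\cO^{2n}$ has degree $-d_i$. As in Lemma \ref{lem:move}, condition \eqref{eq:pos} holds because $e-d_i\geq1$. Now apply Proposition \ref{prop:step} $n$ times. Each component of $\Omega^2(Sp_{2n}/B)$ is homotopy equivalent to $\Omega^2Sp(n)$, which has the stated cohomology.
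\end{proof}

\end{document}
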